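# A short proof of the O(3)-symmetry of four-dimensional noncollapsed steady Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Fang's theorem that a noncollapsed four-dimensional steady Ricci soliton with positive curvature operator is $O(3)$-symmetric and has proper potential. An explicit barrier gives one weighted estimate for the Lichnerowicz heat equation on the whole soliton. This reduces both assertions to separation of variables on $S^2\times\mathbb R^2$.

## 1. Introduction

**Theorem** (Fang [F1, Theorem 1.1]). *Let $(M^4,g,f)$ be a complete connected gradient steady Ricci soliton, $\mathrm{Ric}=\nabla^2f$, with positive curvature operator. Suppose that it is $\kappa$-noncollapsed at all scales. Then $(M,g)$ admits an effective isometric $O(3)$ action that preserves $f$ and has principal orbits diffeomorphic to $S^2$. The potential $f$ is proper and has a unique critical point, which is its global minimum.*

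**Previous work.** Brendle proved rotational symmetry of noncollapsed steady solitons in dimension three [B1], and of positively curved asymptotically cylindrical ones in higher dimensions [B2]. Lai [L] constructed four-dimensional examples that are $O(3)$-symmetric but not $O(4)$-symmetric. Chan, Ma and Zhang [CMZ] determined the possible limits at infinity in dimension four. Their result is the starting point of [F1] and of this paper. The later classifications of Deng [D] and Fang [F2] take the Theorem as an input; Deng also verifies the action when $\sec\ge0$ and $\mathrm{Ric}>0$. Bamler and Lai [BL] obtain fine asymptotics for cylindrical Ricci flows, which we do not use.

Fang's proof is, to my knowledge, the only one available. It proves separate improvement theorems on necks and on tilted caps, using foliations by constant mean curvature spheres. It iterates these outside a compact set, glues the local rotations with a gauge construction, and corrects them by an elliptic equation. The critical point is then obtained from the symmetry, through sector limits, profile barriers and a spectral dichotomy.

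**What is new.** The statement is Fang's. The proof is new and uses none of the constructions just listed. It has three parts.

1. A global weighted estimate (Proposition 3) shows that everything outside the asymptotic cylinder, including the caps, is negligible in a suitable norm.
2. In this norm, the error of the best global triple of approximate rotations at least halves from one scale to the next smaller one. It tends to zero at large scales, so it vanishes (Proposition 5).
3. The same estimate, applied to the heat flow of a Busemann function, gives the critical point without using any symmetry (Section 6).

**Borrowed ideas.** The vector heat equation, the mode analysis on a cylinder, and the use of brackets to remove invariant modes are due to Brendle [B3], and are also used in [F1]. Bamler and Kleiner [BK] combined the Anderson–Chow inequality with a weight $R^p$, $p>1$. Lemma 6 is a three-annulus lemma in the manner of Simon [S]. Ni [N] evolved Busemann functions by the heat equation along a Ricci flow. Convexity is played against cylindrical asymptotics in [CHH] and [F1].

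## 2. Background

Scale so that $R+|\nabla f|^2=1$. Let $\Phi_t$ be the flow of $-\nabla f$. Then $g(t)=\Phi_t^*g$ is a $\kappa$-solution, and it has bounded geometry by Shi's estimates and noncollapsing. Functions on the soliton, such as $f$, are regarded as functions on spacetime by composing with $\Phi_t$. With $\Box=\partial_t-\Delta$,
$$\Box f=-1,\qquad \Box e^{-f}=Re^{-f},\qquad \Box R=2|\mathrm{Ric}|^2 .$$
Since $\mathrm{Ric}>0$, every parallel vector field on $M$ vanishes. In particular $g$ determines $\nabla f$. The Theorem is clear for the four-dimensional Bryant soliton, which we exclude from now on.

### Two linear equations

We use the equations
$$\partial_tV=\Delta V+\mathrm{Ric}(V),\tag{V}$$
$$\partial_th=\Delta h+2\,\mathrm{Rm}(h)-\mathrm{Ric}\circ h-h\circ\mathrm{Ric}\tag{L}$$
for vector fields and symmetric 2-tensors. Solutions on $M$ are always understood to be bounded on compact time intervals, so they are determined by their initial values.

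The Ricci tensor solves (L). If $V$ solves (V), then $\mathcal L_Vg$ solves (L); see [B3]. If $\Box w$ is constant, then $\nabla w$ solves (V), so $\nabla^2w$ solves (L). Every vector field satisfies
$$\Delta V+\mathrm{Ric}(V)=\operatorname{div}\mathcal L_Vg-\tfrac12\nabla\operatorname{tr}\mathcal L_Vg .\tag{1}$$
By (1) and elliptic $W^{1,s}$ estimates, local sup bounds for $V$ and $\mathcal L_Vg$ give local Hölder bounds for $V$.

Put $q=2\max\{\langle\mathrm{Rm}(h),h\rangle:|h|=1\}$. Where they are nonzero, solutions of (V) and (L) satisfy $\Box|V|\le0$ and $\Box|h|\le q|h|$. In an eigenbasis of $h$,
$$\langle\mathrm{Rm}(h),h\rangle=\sum_{j\ne k}K_{jk}h_jh_k\le\sum_j\mathrm{Ric}_{jj}h_j^2 .$$
Positive sectional curvature gives $2\,\mathrm{Ric}<Rg$. Hence $0<q<R$.

### Quoted results

Besides textbook material, we use three results.

**(I)** [CMZ, Theorems 1.2, 1.3, 1.5 and Corollary 5.4]. Since $M$ is not the Bryant soliton, for every sequence $x_i\to\infty$ the manifolds $(M,R(x_i)g,x_i)$ subconverge smoothly, up to scale, to the round $S^2\times\mathbb R^2$ or to $\mathrm{Bry}^3\times\mathbb R$. Here $\mathrm{Bry}^3$ is the three-dimensional Bryant soliton.

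**(II)** [AC]. In dimension three, $R\,\langle\mathrm{Rm}(h),h\rangle\le|\mathrm{Ric}|^2|h|^2$. Hence $q\le2|\mathrm{Ric}|^2/R$ on both models in (I).

**(III)** [P, §§7, 11.2], [MT, Chapters 7, 9]. Let $\ell(x,t)$, $t<0$, be the reduced distance from a fixed point at time $0$. It is positive and locally Lipschitz, and
$$|\nabla\ell|^2+|\partial_t\ell|+R\le \frac{C\ell}{|t|},\qquad d_t(x,y)^2\le C|t|\bigl(1+\ell(x,t)+\ell(y,t)\bigr).\tag{2}$$
Moreover $\Box(|t|\ell)\ge-2$ in the sense of smooth upper barriers. A minimum point $o_T$ of $\ell(\cdot,-T)$ has $\ell(o_T,-T)\le2$.

For $T_i\to\infty$, the flows $g_i(t)=T_i^{-1}g(T_it)$, based at $(o_{T_i},-1)$, subconverge smoothly for $t<0$ to a nonflat shrinking soliton $\bar g(t)$. The functions $\ell_i=\ell(\cdot,T_it)$ converge locally uniformly to a function $\bar\ell$ with $\mathrm{Ric}+\nabla^2\bar\ell=\bar g/(2|t|)$, and $|t|^{-2}e^{-\bar\ell}$ solves the conjugate heat equation.

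### Blow-downs

We call such a convergent sequence a *blow-down*, and pass to subsequences freely. Since $R(o_T,-T)\le C/T$, the points $\Phi_{-T}(o_T)$ tend to infinity, so (I) applies to the limit. It is not $\mathrm{Bry}^3\times\mathbb R$: the sum of the steady and shrinking potentials would have Hessian $\bar g/2$ at time $-1$, which forces flatness. So the limit is $N=S^2\times\mathbb R^2$, and after translating $z\in\mathbb R^2$,
$$\bar g(t)=2|t|\gamma+dz^2,\qquad \bar\ell=\ell_0+\frac{|z|^2}{4|t|},\qquad 0\le\ell_0\le2 .$$
Here $\gamma$ is the unit round metric. By (2), for fixed $t$ and $L$ the sets $\{\ell_i(\cdot,t)\le L\}$ stay in a compact part of the convergence charts. For fixed $\tau$, the points $o_{\tau T_i}$ approach $\{z=0\}$.

The rescaled potentials $f_i=T_i^{-1/2}\bigl(f(\cdot,T_it)-f(o_{T_i},-T_i)\bigr)$ satisfy
$$\nabla^2f_i=T_i^{-1/2}\mathrm{Ric}_{g_i},\qquad |\nabla f_i|^2=1-R_{g_i}/T_i .$$
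So $\nabla f_i$ converges to a parallel unit field, which is independent of time by (V). We rotate $z$ so that this field is $\partial_{z_1}$.

At time $-1$, let $\Sigma_i$ be the component of $\{f_i=0\}$ through $o_{T_i}$. It converges smoothly to the neck $\{z_1=0\}=S^2\times\mathbb R$. Let $S_i\subset\Sigma_i$ be the cross-sectional sphere through $o_{T_i}$.

## 3. The weighted estimate

**Lemma 1.** *On $\mathrm{Bry}^3$ we have $|\nabla R|^2\le\frac9{16}R^3$.*

*Proof.* Normalize $R+f'^2=1$, where a prime denotes the radial derivative. Let $a$ and $\tilde a=(R-a)/2$ be the radial and spherical Ricci eigenvalues. The distance spheres have principal curvatures $\tilde a/f'$. We have $R'=-2af'$, and the contracted Bianchi identity reads $R'/2=a'+2(a-\tilde a)\tilde a/f'$. Hence
$$f'R'=-2a(1-R),\qquad f'a'=-a(1+R)+\tfrac12R^2+\tfrac32a^2 .$$
So $y=R^2/a$ satisfies $f'y'=y(1+R-\frac y2)-4R+\frac52R^2$.

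We claim that $y>\frac23+2R$. This holds at the tip, where $R=1$ and $y=3$. At a first point of equality, with $x=3R$,
$$f'(y-2R)'=\tfrac23y-4R+\tfrac52R^2+\frac{4R^2(1-R)}y=\frac{x^3+x^2-8x+8}{18(1+x)} .$$
The numerator equals $(x-\frac43)^2(x+\frac{11}3)+\frac{40}{27}>0$, a contradiction. Therefore
$$\frac{|\nabla R|^2}{R^3}=\frac{4R(1-R)}{y^2}\le\frac{9R(1-R)}{(1+3R)^2}\le\frac9{16},$$
since $(1+3R)^2-16R(1-R)=(1-5R)^2$. ∎

**Lemma 2.** *Let $p=9/8$. There are a smooth function $\phi$ on the soliton and constants $c,C>0$ such that*
$$R^p\le\phi\le CR^p,\qquad(\Box-q)\phi\ge c\Bigl(R^{p+1}+\frac{|\nabla\phi|^2}\phi\Bigr).$$

*Proof.* Consider the scale-invariant function
$$\frac{(\Box-q)R^p}{R^{p+1}}=2p\frac{|\mathrm{Ric}|^2}{R^2}-p(p-1)\frac{|\nabla R|^2}{R^3}-\frac qR .$$
On both models in (I) we have $|\mathrm{Ric}|^2\ge R^2/3$. By (II) and Lemma 1, the right side is at least $(p-1)(\frac23-\frac9{16}p)>0$ on them. So by (I), $(\Box-q)R^p\ge cR^{p+1}$ outside a compact set $\Omega\subset M$. Also by (I), $|\nabla R|^2\le CR^3$ on $M$.

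To deal with $\Omega$ we use $(\Box-q)e^{-f}>0$. For $\delta>0$ put
$$u=\frac1{e^f+\delta R^{-p}},\qquad\alpha=ue^f,\qquad\beta=\delta uR^{-p}=1-\alpha,\qquad D=\nabla f+p\nabla\log R .$$
The chain rule gives $\nabla\log u=p\nabla\log R-\alpha D$ and
$$\frac{(\Box-q)u}u=\Bigl[\alpha(R-q)+\beta\,\frac{(\Box-q)R^p}{R^p}\Bigr]+2\alpha\beta|D|^2 .$$
Fix $\delta$ so small that the bracket is positive on $\Omega$. It is then positive everywhere. For a large constant $A$, the function $\phi=R^p+Au$ therefore satisfies
$$(\Box-q)\phi\ge cR^{p+1}+\alpha\beta u|D|^2\quad\text{on }M .$$
Since $u=\beta R^p/\delta$, we have $\phi\le CR^p$ and $|\nabla\phi|^2/\phi\le C(R^{p+1}+\alpha\beta u|D|^2)$. ∎

For a tensor field $A$ at time $-\tau$, define
$$\|A\|_\tau=\sup\ e^{-\sqrt{1+\ell(\cdot,-\tau)}}\,|A|_{g(-\tau)} .$$
We use the same notation on rescaled flows and on $N$, with the corresponding metric and function $\ell$.

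**Proposition 3.** *On any rescaled flow $T^{-1}g(Tt)$, let $A$ solve (V) or (L) for $-1\le t<0$, with $\|A\|_1\le1$. Then*
$$|\nabla^mA|\le C_m(t)\,e^{2\sqrt{|t|\ell}}\qquad(-1<t<0,\ m\ge0).\tag{3}$$
*The functions $C_m$ are locally bounded on $(-1,0)$ and independent of $T$ and $A$.*

*Proof.* After replacing $\phi$ by $T^p\phi$, Lemma 2 holds on the rescaled flow with the same constants. Let $\rho=\sqrt{1+|t|\ell}$. By (III), $|\nabla\rho|\le C$, and $\Box\rho\ge-1$ in the barrier sense. Put $U=e^{\Lambda(t+1)+\rho}(1+\phi)$. Using $q<R$, we get
$$\begin{aligned}e^{-\Lambda(t+1)-\rho}(\Box-q)U&\ge(\Lambda-C)(1+\phi)+\bigl(cR^{p+1}-R\bigr)+\Bigl(c\frac{|\nabla\phi|^2}\phi-C|\nabla\phi|\Bigr)\\&\ge(\Lambda-C')(1+\phi).\end{aligned}$$
Fix $\Lambda>C'$. We have $(\Box-q)|A|\le0$, and $|A|\le U$ at $t=-1$. On compact time intervals, $A$ is bounded while $U\to\infty$ at spatial infinity by (2). The maximum principle and (2) give
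$$|A|\le U\le C(1+\ell/|t|)^pe^\rho .$$

Now consider the backward parabolic ball about $(x,t)$ of radius $r=c(t)(1+\ell(x,t))^{-1/2}$, with $c(t)$ small. By (2), on this ball $|\mathrm{Rm}|\le r^{-2}$, and $\ell$ and $\rho$ vary by bounded amounts. Interior estimates give $|\nabla^mA|\le C_m(t)(1+\ell)^{p+m/2}e^\rho$, which implies (3). ∎

For small $|t|$, the bound (3) grows much more slowly than the weight in the norm. This has the following consequence.

**Convergence of norms.** In a blow-down, suppose that tensors $A_i$ at time $-\tau$ converge locally uniformly to $\bar A$, and that $|A_i|\le Ce^{\frac34\sqrt{\ell_i}}$ with $C$ independent of $i$. Then
$$\|A_i\|_\tau\to\|\bar A\|_\tau .\tag{4}$$
Indeed, the region $\{\ell_i\ge L\}$ contributes at most $Ce^{-\sqrt L/4}$, and its complement stays in a compact part of the charts. The growth condition holds for $\mathrm{Ric}$ by (2). If $\tau\le10^{-3}$, it also holds for products of up to eight factors satisfying (3).

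## 4. The cylinder

From now on, $0<\theta\le10^{-3}$.

**Lemma 4.** *Let $h$ solve (L) on $N\times[-\frac12,0)$. Suppose that $e^{-2|z|}|h|$ is at most $1$ at $t=-\frac12$ and is bounded on compact time intervals. Then the following hold with an absolute constant $C$.*

*(a) $\|h-\mu\,\mathrm{Ric}\|_\theta\le C\theta^{-1/2}$ for some $\mu\in\mathbb R$.*

*(b) If $h\ge0$, then $\|h\|_\theta\le C(1+\theta\|h\|_{\theta^2})$.*

*(c) If the $SO(3)$-average of $h$ vanishes, then $\|h-\mathcal L_\xi\bar g\|_\theta\le C\theta^{1/2}$ for some smooth compactly supported vector field $\xi$.*

*Proof.* Write $\tau=-t$. Split $h$ into components with $m=0,1,2$ indices tangent to $S^2$. Each component solves $\partial_th=\Delta_zh+(2\tau)^{-1}\Delta_\gamma h$, where $\Delta_\gamma$ is the Lichnerowicz Laplacian of the unit sphere. The spectrum of $-\Delta_\gamma$ is $0,2,6,\dots$ on functions and on multiples of $\gamma$. It is at least $2$ on one-forms and at least $4$ on trace-free tensors.

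By uniqueness for solutions of exponential growth, $h$ is obtained from $h(-\frac12)$ by applying the two commuting heat semigroups. The spherical one multiplies an eigentensor with eigenvalue $\lambda$ by $(2\tau)^{\lambda/2}$. For $\tau\le\frac14$ it has run for a definite time, so its spectral decay also holds in the sup norm. Finally, $|\cdot|_{\bar g}=(2\tau)^{-m/2}|\cdot|_\gamma$.

We have $\lambda-m\ge1$ except when $(m,\lambda)$ is $(2,0)$, $(0,0)$ or $(2,2)$. Thus for $\tau\le\frac14$,
$$h=\omega\gamma+B+2\tau\psi\gamma+O(\tau^{1/2}e^{2|z|}).$$
Here $\omega=\omega(z,t)$, $B=\sum B_{jk}(z,t)\,dz_jdz_k$, and $\psi(\cdot,z,t)$ is a first spherical harmonic. The sum $\omega\gamma+B$ is the $SO(3)$-average of $h$. The coefficients $\omega,B,\psi$ solve the heat equation on $\mathbb R^2$ up to $t=0$. So they and their derivatives are $O(e^{2|z|})$ for $-\frac14\le t\le0$.

Note that $\gamma=\mathrm{Ric}$ and $|\gamma|_{\bar g}=1/(\sqrt2\,\tau)$. The weight at time $-\theta$ is at most $e^{-|z|/(2\sqrt\theta)}$, so
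$$\bigl\||z|^ke^{2|z|}\bigr\|_\theta\le C\theta^{k/2}\qquad(k=0,1,2).$$
Each assertion now follows from a pointwise bound at time $-\theta$.

(a) With $\mu=\omega(0,-\theta)$, we have $|h-\mu\gamma|\le C(1+|z|/\theta)e^{2|z|}$.

(b) Here $\omega\ge0$ and $\omega(0,-\theta^2)\le C\theta^2\|h\|_{\theta^2}$. Taylor's formula gives
$$0\le\omega(z,-\theta)\le\omega(z,-\theta)+\omega(-z,-\theta)\le C\bigl(\theta^2\|h\|_{\theta^2}+\theta+|z|^2e^{2|z|}\bigr),$$
and $|h|\le\omega/\theta+Ce^{2|z|}$.

(c) Here $\omega=0$ and $B=0$. Let $\psi_0=\psi(\cdot,0,-\theta)$ and $\xi=-\frac12\chi(z)\nabla^\gamma\psi_0$, where $\chi$ is a cutoff equal to $1$ on $\{|z|\le1\}$. Then $\mathcal L_\xi\bar g$ equals $2\theta\psi_0\gamma$ on $\{|z|\le1\}$ and is bounded everywhere. So $|h-\mathcal L_\xi\bar g|\le C(\sqrt\theta+|z|)e^{2|z|}$. ∎

## 5. Three Killing fields

**Proposition 5.** *$(M,g)$ has three linearly independent Killing fields.*

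*Proof.* Consider triples $V=(V_1,V_2,V_3)$ of vector fields on $M$ that are bounded together with all their derivatives. Call $V$ *$T$-admissible* if, at time $-T$:

- $\|V_a\|_T\le\sqrt T$ for $a=1,2,3$;
- for each unit vector $v\in\mathbb R^3$, we have $\mathrm{Ric}(v\cdot V,v\cdot V)\ge\frac12$ somewhere on $\{\ell\le3\}$.

Let $\varepsilon(T)$ be the infimum of $\max_a\|\mathcal L_{V_a}g\|_T$ over all $T$-admissible triples. These notions are invariant under parabolic rescaling, with the vector fields left unchanged.

Let $J=(J_1,J_2,J_3)$ be the standard rotation fields of $S^2$, with $[J_1,J_2]=J_3$ cyclically. On $N$ they satisfy both conditions strictly at every time, since $\|J_a\|_\tau\le\sqrt{2\tau}/e$ and $\max_{S^2}\gamma(v\cdot J,v\cdot J)=1$. Transplanting $\chi(z/r)J$ to $M$ in any blow-down gives $\limsup\varepsilon(T_i)\le C/r$ for every $r\ge1$. Hence $\varepsilon(T)\to0$ as $T\to\infty$.

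**Claim.** *If $\theta$ is small enough, then $\varepsilon(\theta T)\le\frac12\varepsilon(T)$ for all large $T$.*

Suppose this fails along $T_i\to\infty$, and put $\varepsilon_i=2\varepsilon(\theta T_i)$. Then $\varepsilon(T_i)<\varepsilon_i\to0$. Pass to a blow-down. On the rescaled flows, choose $1$-admissible triples $V^i$ with $\|\mathcal L_{V_a^i}g_i\|_1\le\varepsilon_i$, and evolve them by (V).

*The limit.* Proposition 3 applies to $V_a^i$ and to $h_a^i=\varepsilon_i^{-1}\mathcal L_{V_a^i}g_i$. So $V_a^i\to K_a$ and $h_a^i\to h_a$ smoothly on $N\times(-1,0)$. The $h_a$ solve (L) and satisfy $|\nabla^mh_a|\le C_m(t)e^{|z|}$.

The $K_a$ are Killing fields, so they are independent of time by (V) and (1). The initial values $V^i(-1)$ satisfy uniform local Hölder bounds by (1). Hence $V^i\to K$ locally uniformly up to $t=-1$, and $K$ inherits the two admissibility conditions.

The Killing algebra of $N$ is $\mathfrak{so}(3)\oplus\mathfrak e(2)$, where $\mathfrak e(2)$ is that of the plane. Write $K=PJ+X$, with $P$ a $3\times3$ matrix and $X_a\in\mathfrak e(2)$. The first admissibility condition bounds $P$ and $X$, and the second bounds $P^{-1}$, all by absolute constants.

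*Brackets.* For a triple $U$ write $[U]=([U_2,U_3],[U_3,U_1],[U_1,U_2])$. Then $[PJ]=(\operatorname{cof}P)J$. Brackets in $\mathfrak e(2)$ are translations, and translations commute. Therefore $[[K]]=(\det P)PJ$. At each time define
$$U^i=(\det P)^{-1}P^{-1}[[V^i]],\qquad W^i=[U^i].$$
Both triples converge to $J$. By the identity $\mathcal L_{[Y,Z]}g=\mathcal L_Y\mathcal L_Zg-\mathcal L_Z\mathcal L_Yg$, there are smooth limits
$$\varepsilon_i^{-1}\mathcal L_{U_a^i}g_i\to h_a',\qquad\varepsilon_i^{-1}\mathcal L_{W_a^i}g_i\to k_a,$$
and $k_1=\mathcal L_{J_2}h_3'-\mathcal L_{J_3}h_2'$ cyclically. In particular, each $k_a$ has zero $SO(3)$-average.

Each $k_a$ is also a combination, with bounded coefficients, of third Lie derivatives of the $h_b$ along fields from a bounded subset of $\mathfrak{so}(3)\oplus\mathfrak e(2)$. So $k_a$ solves (L), and $|k_a|\le C(t)e^{2|z|}$ with $C(t)$ independent of $\theta$. Lemma 4(c) gives compactly supported fields $\xi_a$ with
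$$\|k_a-\mathcal L_{\xi_a}\bar g\|_\theta\le C\sqrt\theta,$$
where $C$ is independent of $\theta$.

*The improved triple.* Transplant $\xi$ to $M$ and put $Z^i=W^i(-\theta)-\varepsilon_i\xi$. Both $W_a^i$ and $\varepsilon_i^{-1}\mathcal L_{W_a^i}g_i$ are sums of contractions of eight factors of the form $\nabla^mV_b^i$ or $\nabla^mh_b^i$. So (4) applies. Since $Z^i\to J$, it shows that $Z^i$ is $\theta$-admissible for $g_i$ when $i$ is large, and that
$$\tfrac12\varepsilon_i=\varepsilon(\theta T_i)\le\max_a\|\mathcal L_{Z_a^i}g_i\|_\theta\le\bigl(C\sqrt\theta+o(1)\bigr)\varepsilon_i .$$
This is impossible if $C\sqrt\theta<\frac12$. The Claim follows.

For a fixed large $T$, the Claim gives $\varepsilon(T)\le2^{-n}\varepsilon(\theta^{-n}T)$ for all $n$. Thus $\varepsilon(T)=0$. By (1), a minimizing sequence subconverges locally uniformly to a triple of Killing fields of $g(-T)$, which are smooth by elliptic regularity. Since $\{\ell(\cdot,-T)\le3\}$ is compact, the second admissibility condition persists. So the three fields are linearly independent. Finally, $g(-T)$ is isometric to $g$. ∎

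## 6. The critical point

This section does not use Section 5. For a solution $h$ of (L) on $M$, put $E_h(\tau)=\sqrt\tau\,\|h\|_\tau$.

**Lemma 6.** *There is $C_0\ge1$, and for each $\theta$ there is $T_0$, such that the following holds. If $T\ge T_0$ and $h$ solves (L) on $M\times[-T,0)$, then:*

*(a) $\inf_\mu E_{h-\mu\mathrm{Ric}}(\theta T)\le C_0E_h(T)$;*

*(b) if $h\ge0$, then $E_h(\theta T)\le C_0\sqrt\theta\,\max\{E_h(T),E_h(\theta^2T)\}$.*

*Proof.* Both inequalities are homogeneous in $h$ and invariant under rescaling. Suppose one fails along $T_i\to\infty$. Blow down and normalize $\|h_i\|_1=1$. By Proposition 3, the $h_i$ converge to a solution on $N$ that satisfies the hypotheses of Lemma 4, up to a factor independent of $\theta$. By (4), the norms $\|h_i-\mu\,\mathrm{Ric}\|_\theta$, for each fixed $\mu$, and $\|h_i\|_{\theta^2}$ converge to those of the limit. For large $C_0$ this contradicts Lemma 4(a) or 4(b). ∎

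**Proposition 7.** *Let $b$ be a convex $1$-Lipschitz function on $M$, and rescale it to $b_i$ in the same way as $f$. There is a blow-down in which $b_i(\cdot,-1)$ converges locally uniformly to a convex function $\bar b(z)$ with*
$$\frac1{4\pi}\int_{\mathbb R^2}\nabla\bar b\;e^{-|z|^2/4}\,dz=(\mu,0)\quad\text{for some }\mu\ge0 .\tag{5}$$

*Proof.* Fix $\theta$ so small that $\lambda=C_0\sqrt\theta$ satisfies $C_0\lambda<1$. Constants may now depend on $\theta$. Let $T_j=\theta^{-j}T_0$. Let $w_n$ be the heat flow on $[-T_n,0]$ with initial value $b\circ\Phi_{-T_n}$.

We have $|\nabla w_n|\le1$ and $\nabla^2w_n\ge0$; compare [N]. To see this, mollify the initial value by Riemannian convolution [GW]. By bounded geometry, the approximations converge uniformly and have bounded derivatives, gradient at most $1+\delta$, and Hessian at least $-\delta g$, with $\delta\to0$. Their heat flows $w$ keep the gradient bound. Since $\sec\ge0$, Hamilton's maximum principle shows that (L) preserves nonnegativity. Apply this to the solution $\nabla^2w+\delta\bigl(g+2(t+T_n)\mathrm{Ric}\bigr)$ and let $\delta\to0$.

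*Step 1: the Hessian is small at intermediate scales.* Put $e_{n,j}=E_{\nabla^2w_n}(T_j)$. Proposition 3, applied to $\nabla w_n$ from time $-T_{j+1}$, gives $e_{n,j}\le C$ for $0\le j\le n-1$. Lemma 6(b) gives $e_{n,j}\le\lambda\max\{e_{n,j-1},e_{n,j+1}\}$ for $1\le j\le n-2$. Iterating,
$$e_{n,j}\le C(\lambda^j+\lambda^{n-j})\qquad(0\le j\le n-1).\tag{6}$$

*Step 2: the limit on $M$.* Along a subsequence, and after subtracting constants, $w_n$ converges locally smoothly to an ancient solution $w$ with $|\nabla w|\le1$. Its Hessian $h\ge0$ is bounded, and $E_h(T_j)\le C\lambda^j$ by (6). Applying Lemma 6(a) $m$ times gives
$$\inf_\mu E_{h-\mu\mathrm{Ric}}(T_j)\le C_0^mE_h(T_{j+m})\le C(C_0\lambda)^m\to0 .$$
So $h=\mu\,\mathrm{Ric}$ at time $-T_j$, with $\mu\ge0$. By uniqueness for (L), $\mu$ does not depend on $j$. The field $\nabla(w-\mu f)$ is parallel, so it vanishes.

*Step 3: back to the initial scale.* Let $Y_n=\nabla(w_n-\mu f)$ and $y_{n,j}=|Y_n|(o_{T_j},-T_j)$. By Step 2, $y_{n,j}\to0$ for each fixed $j$. The tensor $\nabla Y_n=\nabla^2w_n-\mu\,\mathrm{Ric}$ solves (L). It also satisfies the bound (6), because $E_{\mathrm{Ric}}(T_j)\le CT_j^{-1/2}\le C\lambda^j$.

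Let $1\le j\le n-2$. Join $(o_{T_j},-T_j)$ to $(o_{T_{j-1}},-T_{j-1})$ by moving first in time and then along a minimal geodesic. By (2), $\ell\le C$ on this path, and the geodesic has length at most $C\sqrt{T_j}$. Proposition 3, applied to $\nabla Y_n$ from time $-T_{j+1}$, gives
$$\sqrt{T_j}\,|\nabla Y_n|+T_j|\nabla^2Y_n|\le C(\lambda^j+\lambda^{n-j})$$
on the path. By (V), $\bigl|\partial_t|Y_n|\bigr|\le|\Delta Y_n|$. Hence $|y_{n,j}-y_{n,j-1}|\le C(\lambda^j+\lambda^{n-j})$.

Summing gives $y_{n,n-m}\le y_{n,j}+C(\lambda^j+\lambda^m)$ for $m\ge2$ and $j\le n-m$. Let $n\to\infty$ and then $j\to\infty$ to obtain
$$\limsup_{n\to\infty}y_{n,n-m}\le C\lambda^m .\tag{7}$$

Now blow down along a further subsequence of the $T_n$. The rescaled $w_n$ are $1$-Lipschitz solutions of the heat equation. They converge to a solution $\bar w$, locally uniformly on $N\times[-1,0)$ and smoothly for $t>-1$. Being convex, $\bar w$ is constant on great circles. So it is the Euclidean heat flow of a convex Lipschitz function $\bar b(z)$, and the left side of (5) equals $\nabla\bar w(0,0)$.

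Since $\nabla f_n\to\partial_{z_1}$, (7) says that $|\nabla\bar w(0,-\theta^m)-(\mu,0)|\le C\lambda^m$. Let $m\to\infty$. ∎

**Proposition 8.** *The potential $f$ has a critical point.*

*Proof.* Suppose not. Then a nonempty sublevel set $\{f\le c\}$ is noncompact. It is closed and totally convex, so it contains a ray. The Busemann function $b$ of this ray is convex and $1$-Lipschitz [CG].

From every point $x$ there is an asymptotic ray $\sigma$ with $b(\sigma(s))=b(x)+s$. It is a limit of segments on which $f\le\max\{f(x),c\}$. So the convex function $f\circ\sigma$ is bounded above, and
$$\langle\sigma'(0),\nabla f\rangle\le0 .\tag{8}$$
Wherever $b$ is differentiable, $\nabla b=\sigma'(0)$.

Apply Proposition 7. By (8), $\bar b$ is nonincreasing in $z_1$. Then (5) forces $\mu=0$ and $\bar b=\bar b(z_2)$. The asymptotic rays from the base points show that $\bar b$ is not constant. It is convex and has Gaussian mean slope zero, so $\bar b\to+\infty$ as $z_2\to\pm\infty$.

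The hypersurface $\Sigma_i$ is complete and has positive definite second fundamental form. By the Gauss equation, it has positive sectional curvature. It is therefore either compact with finite fundamental group, or diffeomorphic to $\mathbb R^3$ [GM]. In both cases $S_i$ bounds a compact domain in $\Sigma_i$, and this domain contains one half of the neck. Since $\bar b\to+\infty$ at both ends, for large $i$ the maximum of $b_i$ over the domain is attained in its interior.

Back on $(M,g)$, this means that the restriction of $b$ to some level set $\Sigma$ of $f$ has a local maximum at a point $x$. Let $\sigma$ be an asymptotic ray from $x$, and put
$$u_s=b(x)+s-d(\cdot,\sigma(s)).$$
This function is smooth near $x$. It satisfies $u_s\le b$ with equality at $x$, and $\nabla^2u_s(x)\ge-g/s$ by Hessian comparison.

Thus $u_s|_\Sigma$ has a local maximum at $x$, so $\nabla u_s(x)=\sigma'(0)$ is normal to $\Sigma$. By (8) it equals $-\nabla f/|\nabla f|$. Therefore, on $T_x\Sigma$,
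$$0\ge\nabla_\Sigma^2u_s=\nabla^2u_s+\frac{\mathrm{Ric}}{|\nabla f|}\ge-\frac gs+\mathrm{Ric}.$$
This is false for large $s$. ∎

## 7. Proof of the Theorem

Let $x_0$ be a critical point of $f$. Since $\nabla^2f>0$, the function $f$ increases strictly along every unit-speed geodesic from $x_0$, with slope uniformly bounded below after unit time. So $x_0$ is the only critical point, it is the global minimum, and $f$ is proper. By Morse theory, the regular level sets are three-spheres.

Every isometry preserves $\nabla f$. It therefore fixes $x_0$ and preserves $f$. So the isometry group is a compact subgroup of $O(T_{x_0}M)=O(4)$, and it has dimension at least three by Proposition 5. Since $O(4)$ has rank two, the Lie algebra of the isometry group is nonabelian and contains a copy of $\mathfrak{su}(2)$. The corresponding subgroup $H$ acts on $T_{x_0}M$ either as $SU(2)$ on $\mathbb C^2$, or as $SO(3)$ on $\mathbb R^3\oplus\mathbb R$.

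*The first case does not occur.* In that case $f(\exp_{x_0}v)$ is a strictly increasing function of $|v|$, so $H$ is transitive on each level set. In a blow-down, let $x\in\Sigma_i$ be farthest from $o_{T_i}$ in the intrinsic distance $d$. By homogeneity, $d(x,o_{T_i})=\operatorname{diam}\Sigma_i$. The sphere $S_i$ separates $\Sigma_i\cong S^3$. For large $i$, the neck contains a point $y$, on a side not containing $x$, with $d(y,S_i)>\operatorname{diam}S_i$. Then
$$d(x,y)\ge d(x,S_i)+d(S_i,y)>d(x,o_{T_i}),$$
a contradiction. Hence $H=SO(3)$.

*Extension to $O(3)$.* Let $\mathcal U=\{f<f(x_0)+\delta\}$ be small enough to lie in a normal coordinate ball about $x_0$. In these coordinates $O(3)$ acts linearly on $\mathcal U$, with the same orbits as $H$.

Every $H$-invariant symmetric 2-tensor on $\mathcal U$ is $O(3)$-invariant. Indeed, at a point off the axis the stabilizer $SO(2)$ rotates the tangent plane of the orbit and fixes a complementary plane. A symmetric bilinear form invariant under this $SO(2)$ is invariant under $O(2)$. This gives invariance off the axis, and continuity gives it on the axis.

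Since $H$ commutes with $\Phi_t$, this applies to every $g(t)|_{\mathcal U}$. In particular $O(3)$ preserves $g$ and $f$ on $\mathcal U$, so it commutes with $\Phi_t:\mathcal U\to\mathcal U$ for $t\ge0$.

Every $x\in M$ has $\Phi_t(x)\in\mathcal U$ for large $t$. Therefore
$$A\cdot x=\Phi_{-t}\bigl(A\,\Phi_t(x)\bigr),\qquad A\in O(3),$$
is independent of large $t$ and defines a smooth effective action on $M$. It is isometric, because $\Phi_{-t}:(\mathcal U,g(-t))\to(M,g)$ is an isometric embedding. Its orbits are those of $H$. So it preserves $f$, and its principal orbits are two-spheres. ∎
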